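\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}

\title{\textsc{Exact periods of Hecke traces and congruences for Hecke polynomials modulo prime powers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
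\maketitle
\begin{abstract}
\noindent
Bergstr\"om and de Vries showed that Hecke traces modulo $\ell^s$ are periodic functions of the weight. For every $\ell^s$ and almost every prime $q$ we determine the least even period of the trace of $T(q)$ that is valid at all levels. We also extend the congruences from traces to characteristic polynomials, and shorten the periods for Drinfeld cusp forms.
\end{abstract}

\tableofcontents

\section{Introduction}
Bergstr\"om and de Vries \cite{BdV}, building on Serre \cite{Serre}, proved that the trace of Frobenius on cusp forms is periodic in the weight modulo any prime power. Their period is essentially independent of the level. This leaves two questions: what is the least such period, and what happens to the other coefficients of the characteristic polynomial? We address both.

The congruences come from elementary facts about Lucas sequences. Minimality is harder, because the terms of the trace formula are weighted by class numbers, which might be divisible by $\ell$. We control these with Galois representations that are supercuspidal at an auxiliary prime.

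\subsection{The main theorems}
Let $H\subseteq\GL_2(\Z/N\Z)$ be a subgroup, let $q=p^b$ be a prime power coprime to $N$, let $\ell$ be a prime and let $s\ge1$. With the notation of Section~\ref{sec:curves}, put
\[
t_k=\Tr(F_q\,|\,S[H,k+2])+\epsilon_k,\qquad
k_0=\begin{cases}0&\text{if }\ell\ne p;\\ \lceil(2s-1)/b\rceil&\text{if }\ell=p.\end{cases}
\]
A \emph{period} is a positive \emph{even} integer $n$ such that $t_{k+n}\equiv_{\ell^s}t_k$ for all $k\ge k_0$. We keep the parity of the weight fixed because there are no forms of odd weight when $-1\in H$.

\begin{theorem}\label{thm:period}
Put
\[
n=\begin{cases}
\ell^{s-1}(\ell^2-1)&\text{if }\ell\ge3\text{ and }\left(\frac q\ell\right)=-1;\\
\ell^{s}(\ell^2-1)/2&\text{if }\ell\ge3\text{ and }\left(\frac q\ell\right)=1;\\
3\cdot2^s&\text{if }\ell=2\text{ and }q\equiv_8 1,3,5;\\
3\cdot\max(2,2^{s-1})&\text{if }\ell=2\text{ and }q\equiv_8 7;\\
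\ell^{s-1}(\ell-1)&\text{if }\ell=p\ge3;\\
\max(2,2^{s-2})&\text{if }\ell=p=2.
\end{cases}
\]
Put $n^*=\ell n$ if $\ell=3$ and $q\equiv_3 1$, or if $\ell=2$, $s\ge2$ and $q\equiv_4 1$. Otherwise put $n^*=n$.

Then $n^*$ is a period for every $H$. When $n^*\neq n$, the number $n$ is still a period unless some object of $\mathcal Y_H(\F_q)$ has an $\F_q$-automorphism of order $3$ (for $\ell=3$) or $4$ (for $\ell=2$). In particular $n$ is a period for every representable $H$.
\end{theorem}

\begin{remark}
For odd $\ell\ne p$ these are the periods of \cite[Theorem~1.1]{BdV}, with the condition $k\ge s-1$ removed. They are shorter for $\ell=2$ and $q\equiv_8 7$, for $\ell=p=2$, and for $\ell=p=3$ in the presence of automorphisms. The period stated in \cite{BdV} for $\ell=2$ and $q$ an odd square modulo $2^s$ lacks a factor $2$ when $s\geq2$; see Example~\ref{ex:4}.
\end{remark}

Our first main result says that these periods are exact. For given $(\ell,s,q)$, let $n_{\min}$ be the least common period of all representable $H$ of level prime to $q$. Define $n^*_{\min}$ in the same way using all $H$. ``Almost all primes'' means all primes outside a set of density zero.

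For $a^2<4q$ put $K_a=\Q(\sqrt{a^2-4q})$. Let $h_a$ be its class number and write $a^2-4q=f_a^2\operatorname{disc}(K_a)$. Set $c(a)=v_\ell(h_af_a)$ if $\ell$ splits in $K_a$, and $c(a)=v_\ell(h_a)$ otherwise. For $\ell\neq p$, let $o_s(a)$ be the order of $X$ in $(\Z/\ell^s\Z)[X]/(X^2-aX+q)$, with $o_s(a)=1$ for $s\le0$.

\begin{theorem}\label{thm:exact}\leavevmode
\begin{enumerate}
\item[(i)] Fix any prime $\ell$. For almost all primes $q$ we have $n_{\min}=n$ and $n^*_{\min}=n^*$ for all $s\ge1$.
\item[(ii)] If $\ell$ is odd and $q\ge5$ is any prime other than $\ell$, then
\[
n_{\min}=\lcm\bigl(2,\ o_{s-c(a)}(a)\ :\ a^2<4q\bigr).
\]
\item[(iii)] If $q=\ell\ge5$, then $n_{\min}=n$, and $k_0$ cannot be lowered.
\item[(iv)] Fix $H$, and let $\ell\ge7$ divide neither $N$ nor the index of $H$. Then the least period common to all primes $q\nmid\ell N$ is $\ell^s(\ell^2-1)$.
\end{enumerate}
\end{theorem}

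\begin{remark}
Exceptional primes do occur in (i), see Example~\ref{ex:small}. We do not know whether there are finitely many. Nor do we give a formula for the least period of each single pair $(H,q)$.

Trace formulae have been used to find class numbers prime to $\ell$ by Hartung, Horie \cite{Horie} and Wiles \cite{Wiles}. Varying an auxiliary prime for this purpose is an idea of Kohnen and Ono \cite{KO}. For (i) we need such a field to contain an element of prescribed norm $q$, which those results do not provide.
\end{remark}

Our second main result concerns $P_k(x)=\det(1-F_qx\,|\,S[H,k+2])$ for $k\ge1$. If $\ell\ne p$, the degree of $P_k$ modulo $\ell$ is unbounded, so periodicity can only hold up to a factor.

\begin{theorem}\label{thm:poly}
Let $H$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\ell=p$, then $P_{k+n}\equiv_{\ell^s}P_k$ for all $k\ge k_0$.
\item[(ii)] Let $\ell\ne p$. Put $m=\ell^2-1$ if $\ell\ge5$, $m=24$ if $\ell=3$, and $m=48$ if $\ell=2$. For all $k\ge1$ and all positive multiples $r$ of $\ell^{s-1}$, we have the congruence of power series
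\[
P_{k+rm}\equiv_{\ell^s}P_k\cdot(P_{k+m}/P_k)^{r}.
\]
\item[(iii)] The congruence in (ii) also holds with $P_k$ replaced by $\det(1-Tx\,|\,S_{k+2}(N,\varepsilon))$. Here $\varepsilon$ is any Dirichlet character modulo $N$, and $T$ is any polynomial over $\Z$ in the operators $T(p')$ for primes $p'\nmid\ell N$.
\end{enumerate}
\end{theorem}

\begin{remark}
The factor $(P_{k+m}/P_k)^r$ modulo $\ell^s$ depends only on $P_{k+m}/P_k$ modulo $\ell$. Thus (iii) lifts to prime powers the periodic factorization of Hecke polynomials modulo $\ell$ described by Conrey, Farmer and Wallace \cite{CFW}. For Adams operations in place of symmetric powers, congruences of $L$-functions were studied by Fu and Wan \cite{FuWan}. The case of (i) with $s=1$, $q=p\geq5$ and $H$ representable is in \cite[Section~5.3]{BdV}. The argument for (i) is in the spirit of Dwork's unit root $L$-function; compare \cite{GM}.
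\end{remark}

Finally we sharpen \cite[Theorem~1.4]{BdV} on Drinfeld cusp forms. The notation is recalled in Section~\ref{sec:drinfeld}.

\begin{theorem}\label{thm:ff}
Let $\fl\ne\fp$. For every level $\mathcal K$ prime to $\fp$ and every type $l$, the sequence $\Tr(\mathbf T_\fp^n\,|\,\mathrm S_{k+2,l}(\mathcal K))$ modulo $\fl^s$, $k\ge0$, is invariant under $k\mapsto k+m$, where
\[
m=\begin{cases}
p^{\lceil\log_ps\rceil}(|\fl|^2-1)&\text{if }p>2,\ \deg\fl\text{ is even and }\left(\frac{\wp_n}\fl\right)=-1;\\
p^{\lceil\log_p2s\rceil}(|\fl|^2-1)/2&\text{if }p>2,\ \deg\fl\text{ is even and }\left(\frac{\wp_n}\fl\right)=1;\\
p^{\lceil\log_p2s\rceil}(|\fl|^2-1)&\text{otherwise.}
\end{cases}
\]
For $A=\F_q[T]$, level one and $n=\deg\fp=\deg\fl=1$, this $m$ is, for every $s$, the least positive integer that works for all types.
\end{theorem}

In the last two cases \cite{BdV} has $p^{\lceil\log_ps\rceil+1}$ in place of $p^{\lceil\log_p2s\rceil}$.

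\section{Trace formulae}
\subsection{Modular curves}\label{sec:curves}
We use the conventions of \cite[Section~2.1]{BdV}. The stack $\mathcal Y_H$ classifies elliptic curves with level $H$-structure, and $H$ is \emph{representable} if its objects have no non-trivial automorphisms. We write $S[H,k]$ for the Galois representation attached by Deligne \cite{Deligne} to the cusp forms of weight $k$ and level $H$. The correction $\epsilon_k$ vanishes for $k>0$, and $\epsilon_0$ is $-(q+1)$ times the number of geometric components of $\mathcal Y_H$ fixed by $F_q$.

Define $u_j=u_j(a,q)$ by $u_0=0$, $u_1=1$ and $u_{j+1}=au_j-qu_{j-1}$. Then $u_{k+1}$ is the trace on $\Sym^k$ of a $2\times2$ matrix of trace $a$ and determinant $q$. The trace formula \cite[Theorem~2.1]{BdV} reads
\begin{equation}\label{eq:trace}
t_k=-\mathrm{eis}_k-\sum_a w_a\,u_{k+1}(a,q),\qquad
w_a=w_a(H)=\sum_{\substack{(E,\varphi)\in[\mathcal Y_H(\F_q)]\\ a(E)=a}}\frac1{\#\Aut_{\F_q}(E,\varphi)}.
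\end{equation}
Here $a(E)$ is the trace of Frobenius, and $\mathrm{eis}_k$ depends on $k$ only through its parity. The sum of all $w_a$ is the number of $\F_q$-points of the coarse space.

Let $a^2<4q$ and let $\pi\in K_a$ be a root of $X^2-aX+q$. A curve with $a(E)=a$ has as its ring of $\F_q$-endomorphisms an order $\cO\ni\pi$ of $K_a$, and $E[N]\cong\cO/N\cO$. The number of isomorphism classes with given $a$ and $\cO$ is a multiple of $h(\cO)$. If $q$ is prime, it equals $h(\cO)$ for every $\cO\ni\pi$ \cite[Section~4]{Schoof}. Let $\theta_H$ be the permutation character of $\GL_2(\Z/N\Z)/H$, and let $g_\cO$ be the matrix of $\pi$ on $\cO$. Each such curve carries $\theta_H(g_\cO)$ rational level structures. So for $q$ prime,
\begin{equation}\label{eq:orders}
w_a=\sum_{\cO\ni\pi}h(\cO)\frac{\theta_H(g_\cO)}{\#\cO^\times}
=\frac{h_a}{\#\cO_{K_a}^\times}\sum_{\cO\ni\pi}[\widehat\cO_{K_a}^\times:\widehat\cO^\times]\,\theta_H(g_\cO).
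\end{equation}

We also need the multiplicative form of \eqref{eq:trace}. For a closed point $y$ of the coarse space over $\F_q$, choose a model $(E,\varphi)$ over its residue field. Let $\pi_y$ be its Frobenius and $A_y$ its geometric automorphism group. The order of $A_y$ divides $24$, and divides $12$ if $p$ is odd. For $k\geq1$,
\begin{equation}\label{eq:euler}
P_k(x)=C_k(x)\prod_y\det\bigl(1-\pi_yx^{\deg y}\,\big|\,(\Sym^kH^1(E))^{A_y}\bigr)^{-1},
\end{equation}
where the cusp factor $C_k\in1+x\Z[\![x]\!]$ depends only on the parity of $k$. Each determinant lies in $\Z[x]$.

\subsection{Lucas sequences}
Let $\ell\ne p$ and $R_a=\Z_\ell[X]/(X^2-aX+q)$. Since $X^j=u_jX-qu_{j-1}$, the sequence $u_j$ modulo $\ell^s$ is purely periodic and repeats after exactly $o_s(a)$ steps. The following facts are classical.

\begin{lemma}\label{lem:lucas}\leavevmode
\begin{enumerate}
\item[(1)] We have $o_s\mid\ell^{s-1}o_1$. If $\ell$ is odd and $o_2\ne o_1$, equality holds for all $s$.
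\item[(2)] If $\ell$ is odd, then $o_s(a)\mid n$.
\item[(3)] Let $\ell=2$ and $a$ be odd. Then $3\mid o_s\mid3\cdot2^{s-1}$, and $o_s=3\cdot2^{s-1}$ if $q\equiv_4 3$.
\item[(4)] Let $\ell=2$ and $a$ be even. Then $o_s\mid2^s$, with equality if $a\equiv_4 2$. If $a\equiv_4 0$ and $q\equiv_4 3$, then $o_s\mid\max(2,2^{s-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i\geq1$ we have $(1+\ell^iY)^\ell\equiv_{\ell^{i+1}}1$. Unless $\ell^i=2$, we also have $(1+\ell^iY)^\ell\equiv_{\ell^{i+2}}1+\ell^{i+1}Y$. This gives (1).

Modulo an odd $\ell$ we have $X^{\ell-1}=1$ if $X^2-aX+q$ has distinct roots in $\F_\ell$, and $X^{\ell+1}=q$ if it is irreducible. If it has a double root, then $q$ is a square and $X^{\ell(\ell-1)}=1$. This gives (2).

In (3), $R_a/2=\F_4$ and $X^3=1+2Y$. If $q\equiv_4 3$, taking norms shows that $Y$ has odd trace. Then $Y$ and $Y+Y^2$ are units, and $X^6=1+4(Y+Y^2)$.

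In (4), $X^2=aX-q$ is $1$ modulo $2$, and is $1$ modulo $4$ in the last case. If $a\equiv_4 2$, induction gives $\Tr X^{2^i}\equiv_4 2$. Since $u_{2j}=u_j\Tr X^j$, we get $v_2(u_{2^i})=i$.
\end{proof}

\section{Proof of the congruences for elliptic modular forms}
\subsection{Traces in the case $\ell\ne p$}
\begin{proof}[Proof of Theorem~\ref{thm:period} when $\ell\ne p$]
Let $\ell$ be odd. If all $w_a$ are $\ell$-integral, we apply Lemma~\ref{lem:lucas}(2) to \eqref{eq:trace}. Otherwise $\ell=3$ and some Frobenius commutes with an automorphism of order $3$. It then lies in $\Z[\zeta_3]$, so $q\equiv_3 1$. As $3w_a$ is $3$-integral, the lemma with $s+1$ in place of $s$ gives the period $3n$.

Let $\ell=2$. If $-1\notin H$, all automorphism groups have odd order, and we put $w_a'=w_a$. If $-1\in H$, quadratic twisting gives $w_{-a}=w_a$, so the sum in \eqref{eq:trace} vanishes for odd $k$. For even $k$ it equals $\sum_{a\ge0}w'_au_{k+1}$, with $w_0'=w_0$ and $w_a'=2w_a$ for $a>0$. In both cases $\sum w_a'\in\Z$, so the denominator of $w_0'$ is controlled by the others.

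Suppose there is no $\F_q$-automorphism of order $4$. Then all $w_a'$ are $2$-integral, and $3\cdot2^s$ is a period. For $q\equiv_8 7$, Lemma~\ref{lem:lucas} gives the shorter period once we know that $w'_a$ is even for $a\equiv_4 2$. For such $a$ we have $(a/2)^2-q\equiv_8 2$. Hence $\operatorname{disc}K_a=-8d$ with $d\equiv_4 3$. By genus theory every $h(\cO)$ is even, while $\#\cO^\times=2$. Thus $w_a$ is an integer, which settles the case $-1\in H$. If $-1\notin H$, then $\theta_H$ takes even values, so $w_a$ is even.

Suppose there is an $\F_q$-automorphism of order $4$. Then $-1\in H$ and some Frobenius lies in $\Z[i]$, so $q\equiv_4 1$. All $2w'_a$ are $2$-integral, so $2n$ is a period. It remains to show that $6$ is a period when $s=1$. For odd $a$ the number $w_a'$ is $2$-integral, and hence so is $\sum_{a\text{ even}}w_a'$. For even $a$ and $k$ we have $u_{k+1}\equiv_4(-1)^{k/2}$. Therefore $t_{k+6}-t_k\equiv_2 2\sum_{a\text{ even}}w_a'\equiv_2 0$.
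\end{proof}

\subsection{The case $\ell=p$}
\begin{proof}[Proof of Theorem~\ref{thm:poly}(i), and of Theorem~\ref{thm:period} when $\ell=p$]
We compare the factors of \eqref{eq:euler} for $k$ and $k+n$. If $y$ is supersingular, the eigenvalues on $\Sym^k$ have valuation at least $bk/2>s-1$. The factor has integer coefficients, so it is $1$ modulo $p^s$.

If $y$ is ordinary, its endomorphism ring embeds in $\Z_p$. So $A_y$ is cyclic of order dividing $\lcm(2,p-1)$, which divides $n$. Let $\alpha\in\Z_p^\times$ and $\beta\in q\Z_p$ be the eigenvalues of $\pi_y$. The eigenvalues on the invariants are the $\alpha^{k-j}\beta^j$ with $0\le j\le k$ and $\#A_y\mid k-2j$. Now $\alpha^n\equiv_{p^s}1$, and $\beta^j\equiv_{p^s}0$ for $j>k$. So the factor is unchanged modulo $p^s$. The coefficient of $x$ gives the statement on traces.
\end{proof}

\subsection{Hecke polynomials in the case $\ell\ne p$}
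Write $v=v_\ell$, and put $\nu=\frac12,\frac32,4$ for $\ell\ge5$, $\ell=3$, $\ell=2$ respectively. A unit $\alpha$ of degree at most $2$ over $\Q_\ell$ satisfies $v(\alpha^{\ell^2-1}-1)\ge\frac12$. Taking $\ell$-th powers gives $v(\alpha^{me}-1)\ge\nu+v(e)$ for all $e\geq1$.

\begin{lemma}\label{lem:second}
Let $g$ be a $2\times2$ matrix whose eigenvalues $\alpha,\beta$ satisfy $v(\alpha^m-1),v(\beta^m-1)\ge\nu'\ge\nu$. Then
\[
D(g):=\Tr\Sym^{k+rm}g+(r-1)\Tr\Sym^kg-r\Tr\Sym^{k+m}g
\]
has valuation at least $v(r)+\nu'-v(2)$ for all $k\geq0$ and $r\ge1$.
\end{lemma}
\begin{proof}
Put $S(M)=\sum_{i+j=M-1}\alpha^{mi}\beta^{mj}$. Sorting exponents modulo $m$ gives
\[
\Tr\Sym^{k+rm}g=\sum_{\substack{0\le i,j<m\\ i+j\equiv_m k}}\alpha^i\beta^jS(M_{ij}+r),\qquad M_{ij}=1+\frac{k-i-j}m\ge0.
\]
So it suffices to show that $S(M+r)-S(M)-r$ has valuation at least $v(r)+\nu'-v(2)$ for all $M\geq0$ and $r\geq1$. With $z=(\alpha/\beta)^m-1$ we have
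\[
S(M+r)-S(M)=(\beta^{mr}-1)S(M)+\alpha^{mM}\beta^{m(r-1)}\Bigl(r+\sum_{i\ge2}\binom riz^{i-1}\Bigr).
\]
The claim follows from $v(\beta^{mr}-1)\geq v(r)+\nu'$, from $v\binom ri\ge v(r)-v(i)$, and from $(i-2)\nu\ge v(i)-v(2)$ for $i\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(ii) and (iii)]
By \eqref{eq:euler},
\begin{equation}\label{eq:log}
\log\frac{P_{k+rm}P_k^{r-1}}{P_{k+m}^r}=\sum_y\sum_{e\ge1}\sum_{\gamma\in A_y}\frac{D(\pi_y^e\gamma)}{e\,\#A_y}\,x^{e\deg y}.
\end{equation}
We have $(\pi_y^e\gamma)^{24}=\pi_y^{24e}$. For ordinary $y$ this holds because $\gamma$ commutes with $\pi_y$. For supersingular $y$, both $\pi_y^e\gamma$ and $\pi_y^e$ are Frobenius maps of supersingular curves, and both sides equal $q^{12e\deg y}$.

Since $24\mid m$, Lemma~\ref{lem:second} applies with $\nu'=\nu+v(e)$. The number $D(\pi_y^e\gamma)$ is a rational integer, and $\nu-v(2)>v(\#A_y)$. Hence every term of \eqref{eq:log} has valuation at least $v(r)+1\ge s$. Exponentiating proves (ii).

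For (iii), let $V_k$ be the sum of the $\ell$-adic representations $\rho_f$ over an eigenbasis of $S_{k+2}(N,\varepsilon)$. It is obtained at level $\Gamma_0(N)$ by twisting with the rank one local system attached to $\varepsilon$. This multiplies each term of \eqref{eq:log} by a root of unity, so the estimate is unchanged. Put $\Xi=V_{k+rm}+(r-1)V_k-rV_{k+m}$. By Chebotarev's theorem, $\det(1-\sigma x\,|\,\Xi)\equiv_{\ell^s}1$ for all $\sigma\in G_\Q$. Amitsur's formula \cite{Amitsur} states that
\[
\det\Bigl(1-\sum_ix_i\sigma_i\Bigr)=\prod_w\det(1-x_w\sigma_w),
\]
where $w$ runs over the Lyndon words in the indices and $x_w,\sigma_w$ are the corresponding products. It extends the congruence to all $\sigma\in\Z[\varepsilon][G_\Q]$.

The element $\mathrm{Frob}_{p'}+\varepsilon(p')p'^{\,k+1}\mathrm{Frob}_{p'}^{-1}$ acts on each $\rho_f\subset V_k$ as the scalar $a_{p'}(f)$. Substituting these elements into $T$ gives $\eta_k\in\Z[\varepsilon][G_\Q]$ with
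\[
\det(1-\eta_kx\,|\,V_k)=\det(1-Tx\,|\,S_{k+2}(N,\varepsilon))^2.
\]
We have $\eta_{k+rm}\equiv_{\ell^s}\eta_k$ and $\eta_{k+m}\equiv_\ell\eta_k$. A congruence modulo $\ell$ becomes one modulo $\ell^s$ on taking $r$-th powers. So $\sigma=\eta_k$ gives the square of the required congruence, which suffices for odd $\ell$.

For $\ell=2$ we need the square modulo $2^{s+1}$. If $g\in1+x\Z_2[\varepsilon][\![x]\!]$ and $g^2\equiv_{2^{s+1}}1$, then $g\equiv_{2^s}1$ by the binomial series. The congruences for the $\eta$'s have an extra factor $2$, since $p'^{\,48}\equiv_4 1$. So it remains to gain a factor $2$ in \eqref{eq:log}.

If $4\nmid\#A_y$, the estimate above already does this. If $4\mid\#A_y$, then either $\pi_y\in\Z[i]$ or $y$ is supersingular. In the first case $\pi_y^4\equiv_8 1$, as $\pi_y=i^j(x_1+2x_2i)$ with $x_1$ odd. In the second case $\pi_y^{48}$ is the $24$-th power of an odd integer. Either way $v(\pi_y^{48}-1)\ge5$, and Lemma~\ref{lem:second} applies with $\nu'=5+v(e)$.
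\end{proof}

\section{Proof of minimality}
\subsection{Isolating an isogeny class}
\begin{notation}
In this subsection $q\ge5$ is prime and $a^2<4q$. We write $K,h,f$ for $K_a,h_a,f_a$, we put $\omega=\#\cO_K^\times$, and $\pi\in K$ is a root of $X^2-aX+q$. We allow $\ell=q$. If $\ell=2$, we assume that $f$ is odd or that $2$ ramifies in $K$.
\end{notation}

\begin{lemma}\label{lem:local}
There is a squarefree $N_0\mid f$ such that $v_\ell\bigl(\omega\,w_a(\Gamma_0(N_0))\bigr)=c(a)$. If $\ell$ is odd, then $v_\ell(w_a(H))\ge c(a)$ for every representable $H$.
\end{lemma}
\begin{proof}
Let $r$ be a prime with $r^e\,\|\,f$ and $e\geq1$, and let $\eta$ be the Kronecker symbol of $K$ at $r$. An order whose conductor has $r$-part $r^i$, $i\ge1$, has local unit index $(r-\eta)r^{i-1}$. Modulo $r$, the matrix $g_\cO$ fixes $r+1$ lines if $i<e$ and one line if $i=e$. By \eqref{eq:orders}, $\omega w_a(\Gamma_0(N_0))$ is $h$ times a product of local factors. The factor at $r$ is
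\[
V=1+(r-\eta)(1+r+\dots+r^{e-1})\quad\text{if }r\nmid N_0,\qquad V'=2V-1+\eta\quad\text{if }r\mid N_0,
\]
the second formula following by induction on $e$. If $\eta=1$, then $V=r^e$. If $\eta=0$, then $V$ and $V'$ are coprime. If $\eta=-1$, their greatest common divisor divides $2$, and $V$ is odd for odd $r$. Choosing between $V$ and $V'$ at each $r$ gives $N_0$.

For representable $H$ the numbers $\theta_H(g_\cO)/\#\cO^\times$ are integers, so $h\mid w_a$. Suppose that $\ell$ is odd and splits in $K$, and that $\ell^e\,\|\,f$ with $e\geq1$. Then $\ell\nmid\omega$. Fix the prime-to-$\ell$ part of $\cO$. Let $\gamma$ equal $g_\cO$ away from $\ell$ and $\mathrm{diag}(\pi,\bar\pi)$ at $\ell$. Let $U\subset\GL_2(\Z_\ell)$ be the upper unipotent group.

Since $v_\ell(\pi-\bar\pi)=e$, the elements of $\gamma U$ corresponding to conductor $\ell^i$ make up a proportion $\#(\Z/\ell^i\Z)^\times/\ell^e$ of $\gamma U$. So this part of the second sum in \eqref{eq:orders} is $\ell^e$ times the average of $\theta_H$ over $\gamma U$. That average is an integer, namely the number of $U$-orbits fixed by $\gamma$.
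\end{proof}

\begin{proposition}\label{prop:isolate}
There is a representable $H$ of level prime to $q$ such that $v_\ell(w_a(H))=c(a)$ and $w_{a'}(H)=0$ for all $a'\ne a$.
\end{proposition}
\begin{proof}
Let $W$ be the set of roots of all $X^2-a'X+q$ with $a'^2<4q$, and put $W'=W\setminus\cO_K^\times\pi$. Choose a prime $d>\max(\#W,4q,\ell)$ and put $L=\Q(W,\mu_{72d},\pi^{1/\omega})$.

We claim that $\pi$ and any $\pi'\in W'$ are independent in $L^\times/L^{\times d}$. The ramification indices of $L$ above $q$ are prime to $d$. Normalize each place $v\mid q$ by $v(q)=1$, so that $v(W)\subset\{0,\frac12,1\}$. A relation gives $iv(\pi)+jv(\pi')\equiv_d0$ for all $v$. Adding this at two complex conjugate places of $\Q(W)$ gives $i+j\equiv_d0$. So a non-trivial relation forces $v(\pi')=v(\pi)$ for all $v$, and $\pi'/\pi$ is a root of unity by Kronecker's theorem. If $a\ne0$, every positive power of $\pi$ generates $K$, so $\pi'\in K$. If $a=0$, then $q$ divides the trace of $\pi'$, so $\pi'=\pm\pi$. Both contradict $\pi'\in W'$.

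Choose $\tau\in\Gal(\overline\Q/K)$ that fixes $\mu_d$ and acts on $\mu_{72}$ by the exponent $11$, $5$ or $7$, according as $\omega=2$, $4$ or $6$. This is possible because the imaginary quadratic subfields of $\Q(\mu_{72})$ are $\Q(\sqrt{-2})$, $\Q(\sqrt{-6})$, $\Q(i)$ and $\Q(\sqrt{-3})$, in which $11$, $11$, $5$ and $7$ split respectively. As $K(\pi^{1/\omega})/K$ is totally ramified at $(\pi)$, we may also assume that $\tau$ fixes $\pi^{1/\omega}$.

Now modify $\tau$ by $\Gal(\overline\Q/L)$ so that it fixes $\pi^{1/d}$. By the claim and Kummer theory, at most a proportion $1/d$ of these choices fix a $d$-th root of a given $\pi'\in W'$. Since $d>\#W'$, some choice fixes no such root.

By Chebotarev's theorem there is a large prime $r$ with a place $\mathfrak r\mid r$ whose Frobenius acts as $\tau$ on all these numbers. Then $r-1$ is $\omega d$ times an integer prime to $6$. Let $S\subset\F_r^\times$ be the subgroup of index $\omega d$. Modulo $\mathfrak r$ we have $\pi\in S$. No element of $W'$ lies in $S$, since none is a $d$-th power in $\F_r$. No $\zeta\pi$ with $1\neq\zeta\in\cO_K^\times$ lies in $S$, since $\#S$ is prime to $6$.

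Let $H_r\subset\GL_2(\F_r)$ consist of the upper triangular matrices with upper left entry in $S$. Then $\GL_2(\F_r)/H_r=(\F_r^2\setminus0)/S$. A non-trivial automorphism of an elliptic curve has no eigenvalue in $S$, so $H_r$ is representable. The Frobenius of $E/\F_q$ has $\omega d$ fixed points if $a(E)=a$, and none otherwise. Take for $H$ the product of $H_r$ with the level $\Gamma_0(N_0)$ of Lemma~\ref{lem:local}.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\ell$ be odd and let $D<0$ be a fundamental discriminant. If $|D|\le4\ell$ or $D=-8\ell$, then $\ell\nmid h(D)$.
\end{lemma}
\begin{proof}
Counting reduced forms gives $h(D)\le Y(Y+1)/2$ with $Y=\sqrt{|D|/3}$. For $|D|\le4\ell$ this is less than $\ell$ when $\ell\ge5$, and $h(D)=1$ when $\ell=3$. For $D=-8\ell$ it is less than $2\ell$, and $h(D)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(ii) and (iii)]
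By \eqref{eq:trace} and Lemma~\ref{lem:local}, the number in (ii) is a common period. At the level given by Proposition~\ref{prop:isolate}, every period is a multiple of $o_{s-c(a)}(a)$. This proves (ii).

Let $q=\ell=p\ge5$. Then all $c(a)$ vanish, by Lemma~\ref{lem:small}. For $a\ne0$ let $\alpha$ be the unit root of $X^2-aX+p$ and $\beta$ the other root. For large $k$ we have $u_{k+1}\equiv_{p^s}\alpha^{k+1}/(\alpha-\beta)$. So Proposition~\ref{prop:isolate} gives $\alpha^{n_{\min}}\equiv_{p^s}1$. These $\alpha$ generate $(\Z/p^s\Z)^\times$: we have $\alpha\equiv_pa$, the integers $0<|a|<\sqrt p$ generate $\F_p^\times$ by Thue's lemma, and $a=1$ gives $\alpha\equiv_{p^2}1-p$. Finally $u_{2s-1}(0,p)=(-p)^{s-1}$, so the level isolating $a=0$ shows that $k=2s-2$ must be excluded.
\end{proof}

\subsection{Class numbers prime to $\ell$}
\begin{proposition}\label{prop:density}
Let $\ell$ be odd and $M=v_\ell((\ell^2)!)$. Let $q_0\ge5$ be a prime other than $\ell$, and let $a_0^2<4q_0$. Suppose that the associated data satisfy $\ell\nmid h_{a_0}f_{a_0}$ and $K_{a_0}\not\subset\Q(\mu_\ell)$. Then for almost all primes $q\equiv_{\ell^M}q_0$ there is an integer $a\equiv_{\ell^2}a_0$ with $a^2<4q$ such that $\Q(\sqrt{a^2-4q})$ has class number prime to $\ell$.
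\end{proposition}
\begin{proof}
Take $N_0$ from Lemma~\ref{lem:local} for $(q_0,a_0)$, and let $\theta_0$ be the permutation character of level $\Gamma_0(N_0)$. Then $w_{a_0}(\Gamma_0(N_0))$ is an $\ell$-adic unit. Put $\Phi(X)=\binom{X-a_0-1}{\ell^2-1}$. By Lucas's theorem, $\Phi(a)$ is $1$ modulo $\ell$ if $a\equiv_{\ell^2}a_0$, and $0$ modulo $\ell$ otherwise. Let $r$ be a large prime with $r\equiv_\ell1$ that is inert in $K_{a_0}$. Such primes have positive density. Implied constants below do not depend on $r$.

\emph{Step 1: a test function.} Let $\psi$ be a character of $C=\F_{r^2}^\times/\F_r^\times$ with $\psi^2\ne1$. Note that $\ell\nmid\#C$. Let $\Theta$ be the associated cuspidal character of $\GL_2(\F_r)$. Its value is $r-1$ on scalars, $0$ on regular split elements, and $-\psi(x)-\psi(x)^{-1}$ on elements with an eigenvalue $x\notin\F_r$. We work in the ring of integers $\Lambda$ of a large finite extension of $\Q_\ell$, with maximal ideal $\lambda$. For primes $q\nmid6\ell rN_0$ put
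\[
F(q)=\sum_{E/\F_q}\Phi(a(E))\,\theta_0(\mathrm{Frob}_E)\,\frac{\Theta(\mathrm{Frob}_E)}{\#\Aut_{\F_q}(E)}.
\]
Each fraction lies in $\Lambda$. Indeed, if $\ell=3$ divides the denominator, then $\mathrm{Frob}_E\in\Z[\zeta_3]$ is diagonalizable modulo $r$, so the numerator is $0$ or $r-1$. The curves with given $a$ and $\cO$ contribute $h(\cO)$ equal terms. Hence $q$ has the required property whenever $F(q)\notin\lambda$.

As a function of $\psi$ we have $F(q_0)\equiv_\lambda-\sum_{x\in C}g(x)\psi(x)$. Here $g$ places the mass $w_a(\Gamma_0(N_0))$ at each root of $X^2-aX+q_0$, for each $a\equiv_{\ell^2}a_0$ such that this polynomial is irreducible modulo $r$. The class of a root in $C$ determines $a^2$ modulo $r$, and hence $\pm a$. So the value of $g$ at a root for $a_0$ is $w_{a_0}$ or $2w_{a_0}$, a unit. Since $g$ has bounded support, it is not constant modulo $\lambda$ on the cosets of $C^2$. By Fourier inversion we can therefore fix $\psi$ with $\psi^2\ne1$ and $F(q_0)\notin\lambda$.

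\emph{Step 2: Galois representations.} Write $\Phi(X)=\sum_{k<\ell^2}c_ku_{k+1}(X,q_0)$. As $u_{k+1}$ is monic of degree $k$, we have $\ell^Mc_k\in\ell\Z_\ell$. The Lefschetz trace formula and the Eichler--Shimura decomposition give
\[
\sum_{E/\F_q}u_{k+1}(a(E),q)\frac{(\theta_0\Theta)(\mathrm{Frob}_E)}{\#\Aut_{\F_q}(E)}=-\sum_{f\in\mathcal B_k}a_q(f).
\]
There are no boundary or $H^2$ terms, because $\Theta$ is cuspidal. The multiset $\mathcal B_k$ consists of newforms of weight $k+2$, trivial character and level dividing $N_0r^2$, whose component at $r$ is the supercuspidal representation containing $\Theta$. The local system has rank $O(r)$, so $\mathcal B=\bigsqcup_k\mathcal B_k$ has $O(r)$ elements.

Let $\chi$ be the $\ell$-adic cyclotomic character. For $f\in\mathcal B_k$ the representation $\rho_f\colon G_\Q\to\GL_2(\Lambda)$ has determinant $\chi^{k+1}$ and is unramified outside $\ell rN_0$. By local--global compatibility \cite{Car86}, inertia acts unipotently at the primes dividing $N_0$, and through the tame characters $\psi\oplus\psi^{-1}$ at $r$. On $\Sigma=\{\sigma\in G_\Q:\chi(\sigma)\equiv_{\ell^M}q_0\}$ define
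\[
F_r(\sigma)=-\sum_kc_k\sum_{f\in\mathcal B_k}\Tr\rho_f(\sigma).
\]
Then $F_r(\mathrm{Frob}_q)\equiv_\lambda F(q)$ for $q\equiv_{\ell^M}q_0$. By continuity $F_r$ takes values in $\Lambda$. Let $G_r\subset\ker\chi$ be the closed normal subgroup of $G_\Q$ generated by inertia at $r$.

\emph{Step 3: $F_r$ is not identically zero modulo $\lambda$ on any coset $\sigma G_r\subset\Sigma$.} We first show that each $\bar\rho_f|_{G_r}$ is absolutely irreducible. A stable line is one of the two eigenlines of inertia at $r$, and Frobenius at $r$ interchanges these. So if one is stable then both are, and $G_\Q$ permutes them through a quadratic character that is non-trivial on $\mathrm{Frob}_r$. This character is unramified outside $\ell$, which contradicts $r\equiv_\ell1$.

Put $B=\prod_{f\in\mathcal B}\Lambda$ and $\rho=(\rho_f)_f$. Let $R\subset B$ be the $\Lambda$-algebra generated by $\Tr\rho(G_r)$; it is a product of complete local rings. A residually absolutely irreducible representation is defined over its ring of traces \cite[Th\'eor\`eme~2]{Car94}, so after conjugation $\rho(G_r)\subset\GL_2(R)$. The $\Lambda$-span of $\rho(G_r)$ contains $R$, because $\Tr\rho(\gamma)=\rho(\gamma)+\rho(\gamma^{-1})$ for $\gamma\in G_r$. By Burnside's theorem and Nakayama's lemma this span is $M_2(R)$.

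Every $\rho(\tau)$ normalizes $M_2(R)$. By Skolem--Noether, $\rho(\tau)=zy$ with $z\in B^\times$ and $y\in\GL_2(R)$. The closed subgroup $\rho^{-1}(\GL_2(R))$ therefore contains all commutators. It contains $G_r$. It also contains every $\tau$ with unipotent image, since then $z=\Tr y/(2\det y)$. By the Kronecker--Weber theorem it contains $\ker\chi$.

Moreover $\rho(\tau)^2=\det\rho(\tau)\cdot y^2/\det y$. An element of $\Sigma_1=\{\tau:\chi(\tau)\equiv_{\ell^M}1\}$ is the square of an element of $\Sigma_1$ times an element of $\ker\chi$. Hence
\[
\rho(\Sigma_1)\subset M_2(R)+\ell^MM_2(B).
\]
Now $F_r$ is the composite of $\rho$ with a $\Lambda$-linear form that maps $\ell^MM_2(B)$ into $\lambda$. So $F_r(\sigma G_r)\subset\lambda$ would imply $F_r(\sigma\Sigma_1)\subset\lambda$. This is false, as $\sigma\Sigma_1=\Sigma$ contains $\mathrm{Frob}_{q_0}$.

\emph{Step 4: the support is not too small.} We use the standard proof of the uncertainty inequality, cf.~\cite{GGI}. Consider the non-zero function $\gamma\mapsto F_r(\sigma\gamma)\bmod\lambda$ on $G_r$. Its translates are reductions of linear combinations of matrix coefficients of $\rho$, so they span a space of dimension at most $4\#\mathcal B$. Choose a basis consisting of translates. Their supports cover $G_r$ and have equal measure. So $F_r\notin\lambda$ on a proportion at least $1/(4\#\mathcal B)\ge\delta/r$ of every coset $\sigma G_r$, for some fixed $\delta>0$.

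\emph{Step 5: varying $r$.} The set $Z_r=\{\sigma\in\Sigma:F_r(\sigma)\in\lambda\}$ is open, closed and stable under conjugation. It is invariant under translation by $G_{r'}$ for every other auxiliary prime $r'$. Averaging over one group $G_r$ at a time shows that a finite intersection $\bigcap Z_r$ has measure at most $\prod(1-\delta/r)$. This tends to $0$ because $\sum1/r$ diverges. Chebotarev's theorem and Step 1 finish the proof.
\end{proof}

\subsection{Almost all primes}
\begin{proof}[Proof of Theorem~\ref{thm:exact}(i)]
\emph{The number $n_{\min}$ for odd $\ell$.} Fix a unit $u$ modulo $\ell^M$. Let $K\not\subset\Q(\mu_\ell)$ be an imaginary quadratic field of class number prime to $\ell$. Let $\xi\in\cO_K/\ell^M$ have norm $u$ and generate this ring. By Chebotarev's theorem, $\xi$ is the class of an element of large prime norm $q_0$; let $a_0$ be its trace.

By Proposition~\ref{prop:density}, almost every prime $q\equiv_{\ell^M}u$ admits an $a\equiv_{\ell^2}a_0$ with $\ell\nmid h_a$. Since $\ell^2\nmid a^2-4q$, we have $c(a)=0$. So $o_s(a)\mid n_{\min}$ for all $s$, by (ii). Furthermore $o_1(a)$ and $o_2(a)$ are the orders of $\xi$ modulo $\ell$ and $\ell^2$. We make three choices of $(K,\xi)$, all allowed by Lemma~\ref{lem:small}.
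\begin{itemize}
\item Take $K=\Q(\sqrt{-j})$ with $0<j<\ell$ and $\ell$ inert. Let $e$ be the order of $u$ modulo $\ell$. The elements of $\F_{\ell^2}^\times$ with norm in $\langle u\rangle$ form a cyclic group of order $(\ell+1)e$, which has a generator of norm $u$. Lift it to $\xi$ of norm $u$. Multiplying by an element of norm $1$ that is $1$ modulo $\ell$, we can arrange that $o_2\ne o_1$. Then $o_s=\ell^{s-1}(\ell+1)e$.
\item If $u$ is a square, take $K=\Q(\sqrt{-2\ell})$ and $\xi=x+\sqrt{-2\ell}$, where $x$ is either solution of $x^2=u-2\ell$. The coefficient of $\sqrt{-2\ell}$ in $\xi^\ell$ has valuation $1$; for $\ell=3$ it is $3(x^2-2)$. Hence $o_s$ is $\ell^s$ times the order of $x$ modulo $\ell$.
\item Let $g$ be a primitive root modulo $\ell$. If $u\not\equiv_\ell g^2$, take $K=\Q(\sqrt{-j})$ with $0<j<\ell$ and $\ell$ split, and take $\xi=(g,u/g)$. Then $\ell-1\mid o_s$. If $u\equiv_\ell g^2$, the previous choice with $x\equiv_\ell g$ gives the same conclusion.
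\end{itemize}
The number $\lcm(\ell-1,(\ell+1)e)$ equals $(\ell^2-1)/2$ if $u$ is a square, and $\ell^2-1$ otherwise. So $n_{\min}=n$.

\emph{The number $n_{\min}$ for $\ell=2$.} For a prime $r\equiv_8 3$ with $r>3$, the class number $h$ of $\Q(\sqrt{-r})$ is odd. Its ring class field $L_r$ of conductor $2$ is generalized dihedral of degree $6h$ over $\Q$. The Galois group is generated by the inertia groups above $r$, and $r$ is unramified in the other $L_{r'}$. So these fields are linearly disjoint.

A prime that splits completely in the Hilbert class field but not in $L_r$ is the norm of an element of odd trace. Such primes have density $1/(3h)\ge1/r$. As $\sum1/r$ diverges, almost every $q$ admits an odd $a$ with $h_a$ odd. By Proposition~\ref{prop:isolate} and Lemma~\ref{lem:lucas}(3) we get $3\mid n_{\min}$, and $n_{\min}=n$ if $q\equiv_8 7$.

If $q\not\equiv_8 7$, then $q=x^2+4y^2$ or $q=x^2+2y^2$ with $x$ odd. For $a=2x$ we have $h_a=1$, and $2$ ramifies in $K_a$. Proposition~\ref{prop:isolate} and Lemma~\ref{lem:lucas}(4) give $2^s\mid n_{\min}$.

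\emph{The number $n^*_{\min}$.} It suffices to show that $n$ is not a period at level one when $n^*\ne n$ and $q\geq5$. Let $y$ be the point $j=0$ if $\ell=3$, and the point $j=1728$ if $\ell=2$. The contribution of every other point to \eqref{eq:trace} has period $n$, by Lemma~\ref{lem:lucas}. The point $y$ is ordinary, with $\omega=\#A_y=6$ or $4$. For even $k$ it contributes
\[
b_k=q^{k/2}\sum_{|i|\le k/\omega}z^i,\qquad z=(\pi_y/\bar\pi_y)^{\omega/2}.
\]
Here $z\equiv1$ modulo $3$, respectively $4$. So $1+z+\dots+z^{j-1}$ has valuation $v_\ell(j)$.

For $\ell=3$ it follows that $3^s\mid b_k$ exactly when $3^s\mid2\lfloor k/6\rfloor+1$. This condition is not preserved by $k\mapsto k+4\cdot3^s$. For $\ell=2$ and $j=n/4$ we get $b_n-b_0\equiv_{2^s}(z+z^{-j})(1+z+\dots+z^{j-1})$, which has valuation $s-1$.
\end{proof}

\subsection{The case of a fixed level}
\begin{proof}[Proof of Theorem~\ref{thm:exact}(iv)]
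The stated number is a common period by Theorem~\ref{thm:period}. Let $n'$ be any common period. For $\sigma\in G_\Q$ and $j\ge1$, let $\tau_j(\sigma)$ be the trace of $\sigma^{-1}$ on $H^1_c-H^2_c$ of $\mathcal Y_H\otimes\overline\Q$, with coefficients in the $\ell$-adic local system $\Sym^{j-1}$. Then $\tau_j(\mathrm{Frob}_q)=-\sum_aw_au_j(a,q)$. By Chebotarev's theorem, $\tau_{j+n'}\equiv_{\ell^s}\tau_j$ on all of $G_\Q$.

The number $-\tau_j(1)$ is an Euler characteristic of $\mathrm{SL}_2(\Z)=C_4*_{C_2}C_6$. For odd $j=2i-1$ this gives
\begin{equation}\label{eq:dim}
\tau_j(1)=\mu j+\mu_1(-1)^i+\mu_2\zeta_3^i+\mu_3\zeta_3^{-i},\qquad\mu=\frac{\theta_H(1)+\theta_H(-1)}{12},
\end{equation}
with $\ell$-integral constants $\mu_1,\mu_2,\mu_3$. By hypothesis $\mu$ is an $\ell$-adic unit. Comparing $j$ with $j+12n'$ gives $\ell^s\mid n'$.

From now on we work modulo $\ell$, and write $y=\chi(\sigma)$. The polynomials $u_1,\dots,u_\ell$ form a basis of the functions on $\F_\ell$. So by Chebotarev's theorem $\tau_j(\sigma)=\sum_{a\in\F_\ell}m_a(\sigma)u_j(a,y)$, with $m_a(\sigma)$ independent of $j$. This extends $\tau_j$ to all $j\in\Z$, with $\tau_{-j}=-y^{-j}\tau_j$. Put $W_\kappa=\tau_{\kappa-1}-\tau_{\kappa-\ell}$. The identity $(X^{\ell-1}-1)(X^{\ell+1}-y)=0$ in $\F_\ell[X]/(X^2-aX+y)$ gives Serre's relation $W_{\kappa+\ell+1}=yW_\kappa$.

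Let $\sigma$ lie in the inertia group at $\ell$. Let $x\in\F_{\ell^2}^\times$ be its image under a fundamental character of level two, so that $y=x^{\ell+1}$. By theorems of Deligne and Fontaine \cite[Theorems~2.5 and~2.6]{Edixhoven}, an eigenform of level prime to $\ell$ and weight $j+1\le\ell+1$ has trace $1+y^j$ or $\Tr x^j:=x^j+x^{\ell j}$ on inertia. So for $1\le j\le\ell$,
\[
\tau_j=c_j+d_j(1+y^j)+e_j\Tr x^j,
\]
where the cusp term $c_j$ depends only on the parity of $j$. Write $\kappa=\kappa_0+(\ell+1)i$ with $1\le\kappa_0\le\ell+1$. It follows that $W_\kappa$ is a linear combination of
\[
y^i+y^{i+\kappa_0-1},\qquad\Tr x^{\kappa-1},\qquad\Tr x^{\kappa-\ell}.
\]

We claim that if $W_{\kappa'}=W_\kappa\ne0$ as functions of $x$, then
\begin{equation}\label{eq:kappa}
\kappa'\in\{\kappa,\ell\kappa\}+\{0,\pm(\ell-1)\}\pmod{\ell^2-1}.
\end{equation}
If some $x^j$ with $\ell+1\nmid j$ occurs, then $\kappa$ and $\kappa'$ both lie in $\{j+1,j+\ell\}\cup\ell\{j+1,j+\ell\}$, and \eqref{eq:kappa} follows. Otherwise $\{i,i+\kappa_0-1\}=\{i',i'+\kappa_0'-1\}$ modulo $\ell-1$. Then either $\kappa'-\kappa\equiv\kappa_0'-\kappa_0$ or $\kappa'-\ell\kappa\equiv\kappa_0'+\kappa_0-\ell-1$. In each case the right side is a multiple of $\ell-1$ of absolute value at most $\ell+1$. This proves the claim.

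Suppose that $\ell^2-1\nmid n'$. Then some multiple of $n'$ generates a subgroup of prime order in $\Z/(\ell^2-1)\Z$. This subgroup does not contain $\pm(\ell-1)$, whose order is composite. If $W_\kappa\ne0$, then by \eqref{eq:kappa} all its non-zero elements lie in $(\ell-1)\{\kappa-1,\kappa,\kappa+1\}$. As $\ell\ge7$, this forces the order to be $2$, and $\kappa$ to be within $1$ of $(\ell+1)/2$ modulo $\ell+1$.

Hence $W_{2i}(1)=0$ for $i=-1,0,1$, and also for $i=2$ if $\ell\ge11$. If $\ell=7$, then \eqref{eq:dim} and Serre's relation give $W_4(1)=W_{16}(1)=W_0(1)=0$. But by \eqref{eq:dim}, $W_{2i}(1)$ is a linear combination of $1,(-1)^i,\zeta_3^i,\zeta_3^{-i}$ with constant term $(\ell-1)\mu\ne0$. It cannot vanish for four consecutive $i$. So $\ell^2-1\mid n'$.
\end{proof}

\section{Proof of the theorem for Drinfeld modular forms}\label{sec:drinfeld}
We follow \cite[Section~2.2]{BdV}. The ring $A$ consists of the functions on a smooth projective geometrically connected curve over $\F_q$ that are regular outside a point of degree one. The ideals $\fp$ and $\fl$ are maximal, $|\fl|=\#A/\fl$, and $\fp^n$ has monic generator $\wp_n$. For the normalized Hecke operator on cusp forms of weight $k+2$ and type $l$, the trace formula given there is
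\begin{equation}\label{eq:ff}
\Tr(\mathbf T_\fp^n\,|\,\mathrm S_{k+2,l}(\mathcal K))=-\sum_\varphi\frac{u_{k+1}(a_\varphi,b_\varphi\wp_n)\,b_\varphi^{\,l-k-1}}{\#\Aut(\varphi)}.
\end{equation}
The sum runs over rank two Drinfeld modules over $\F_{\fp^n}$ with level structure. The Frobenius polynomial of $\varphi$ is $X^2-a_\varphi X+b_\varphi\wp_n$ with $b_\varphi\in\F_q^\times$, and the denominators are prime to $p$.

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
Let $J$ be the radical of $R=(A/\fl^s)[X]/(X^2-aX+b\wp_n)$, and let $m_0$ be the prime-to-$p$ part of $m$. If $\deg\fl$ is even, every $b\in\F_q^\times$ is a square modulo $\fl$. So the argument of Lemma~\ref{lem:lucas}(2) gives $X^{m_0}-1\in J$. We always have $J^2\subset\fl R$, so $J^{2s}=0$. In the first case of the theorem there is no double root modulo $\fl$, so $J^s=0$. Hence $X^m-1=(X^{m_0}-1)^{m/m_0}=0$. Since also $b^m=1$, each term of \eqref{eq:ff} is invariant.

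For minimality, let $A=\F_q[T]$ and $\deg\fp=\deg\fl=1$. The Drinfeld modules over $\F_\fp=\F_q$ are given by $\varphi_\wp=g\tau+\Delta\tau^2$ with $(g,\Delta)\in\F_q\times\F_q^\times$. They are pairwise non-isomorphic and each has $q-1$ automorphisms. Every pair $(a,b)\in\F_q\times\F_q^\times$ occurs exactly once.

Suppose that $m'$ works for all $l$. Then for each $b$ it works for the sequence $b^{-k}\sum_au_{k+1}(a,b\wp)$. We have
\[
\sum_{k\ge0}\sum_{a\in\F_q}u_{k+1}(a,b\wp)x^k=\frac{-x^{q-1}}{\prod_{a\in\F_q}(1-ax+b\wp x^2)}.
\]
So modulo $\fl^s$ the denominator divides $x^{q-1}(1-(bx)^{m'})$. That is, $(X/b)^{m'}=1$ in $R$ for every $(a,b)$.

We can choose $(a,b)$ so that $X/b$ reduces to a generator of $\F_{q^2}^\times$, which gives $q^2-1\mid m'$. Next choose $a=2$ and $b\wp\equiv_\fl1$. Then $R=\F_q[X]/(X-1)^{2s}$, in which $X$ has order $p^{\lceil\log_p2s\rceil}$. Hence $m\mid m'$.
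\end{proof}

\section{Examples}
\begin{example}\label{ex:4}
Take level $\Gamma_1(4)$ and $q=5$. There are three rational cusps and three further rational points, each with $a=\pm2$. So $t_k=-3-3u_{k+1}(2,5)$ for even $k$. As $u_3=-1$ and $u_9=-359$, the trace of $T(5)$ is $0$ in weight $4$ and $1074\equiv_4 2$ in weight $10$. Thus $6$ is not a period modulo $4$, although $5$ is a square modulo $4$. Theorem~\ref{thm:period} gives the period $12$.
\end{example}

\begin{example}\label{ex:small}
Let $\ell=29$, $s=1$ and $q=5$, which is a square modulo $29$. None of the numbers $a^2-20$ with $a^2<20$ is divisible by $29$. So $n_{\min}$ divides $420$, whereas $n=12180$.
\end{example}

\begin{example}
If $H$ is the trivial subgroup, then $\theta_H$ takes only the values $0$ and $\#\GL_2(\Z/N\Z)$. If $\ell\ge5$ divides this order, all $w_a$ vanish modulo $\ell$, and $2$ is a period for $s=1$. So Theorem~\ref{thm:exact}(iv) needs a condition on the index.
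\end{example}

\end{document}
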